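# Nonsingular periodic dressing chains: asymptotics, classification, and the continuum limit of Darboux q-chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Veselov–Shabat dressing chain with positive parameters. We prove the conjectured oscillator asymptotics $u=\alpha^2x^2/(4N^2)+O(x)$ for every period $N$. For odd $N$ we classify all solutions without real singularities. They form a compact space homeomorphic to a central section of the $N$-cube, and the face containing a solution determines its spectrum. Finally, we prove the conjecture of Dynnikov and Smirnov that Darboux $q$-chains of arbitrary even period converge to dressing chains, and we show that every nonsingular chain of odd period is such a limit.

## 1. Introduction

Fix positive numbers $\alpha_j=\alpha_{j+N}$, and put $\alpha=\alpha_1+\dots+\alpha_N$ and $\omega=\alpha/N$. A *chain of period $N$* on an interval is a sequence of smooth real functions $w_j=w_{j+N}$ such that $A_j=\partial+w_j$ and $A_j^*=-\partial+w_j$ satisfy
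$$L_j:=A_jA_j^*-\alpha_j=A_{j-1}^*A_{j-1}=-\partial^2+u_j .$$
Thus $u_{j+1}=w_j^2-w_j'$ and $u_j+u_{j+1}=2w_j^2-\alpha_j$. In terms of $g_j=w_{j-1}+w_j$, the equations are
$$g_j'=g_j(w_{j-1}-w_j)+\alpha_j. \tag{1}$$
We always choose the origin so that $\sum_{j=1}^Ng_j=\alpha x$.

For odd $N$ we have $w_{j-1}-w_j=\sum_{i=1}^{N-1}(-1)^ig_{j+i}$, and (1) is the Noumi–Yamada system of type $A^{(1)}_{N-1}$ [NY]. The periods $3$ and $4$ give the fourth and fifth Painlevé equations [VS, A].

### Previous results

Veselov and Shabat [VS] introduced these chains as higher analogues of the harmonic oscillator. If a chain is nonsingular and its Darboux eigenfunctions are square integrable, the eigenvalues form $N$ arithmetic progressions. For odd $N$ they conjectured that such potentials behave like $\omega^2x^2/4+O(x)$. These potentials lie outside the inverse spectral theory of McKean and Trubowitz [MT]; see [CV].

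For $N\le4$, asymptotics can be studied through the classical Painlevé equations. For $N=3$, Schiff and Twiton [ST] gave a qualitative classification of real solutions, under an assumption on limit sets. The rational solutions are classified for all odd $N$ [GGM]. To my knowledge, neither the asymptotics nor the set of nonsingular solutions was known for general $N$.

Dynnikov and Smirnov [DS] introduced *$q$-chains* of even period $r$ and shift $r/2$. These are operators $\mathsf A_j=a_j+b_jT$ on $\mathbb Z$, where $T$ is the shift, such that
$$\mathsf L_j=\mathsf A_j\mathsf A_j^*-\alpha_j=q\,\mathsf A_{j-1}^*\mathsf A_{j-1},\qquad \mathsf L_{j+r}=T^{-r/2}\mathsf L_jT^{r/2}. \tag{2}$$
For $r=2$ they computed the limit $q\to1$ from an explicit solution (see also [S]). They conjectured convergence to a dressing chain for every even $r$. They also observed numerically that period $6$ converges to period $3$ when $\alpha_{j+3}=\alpha_j$.

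### New results

**Theorem A (asymptotics).** *Let $N$ be arbitrary. A chain with $g_j(x_0)>0$ for all $j$ extends to $[x_0,\infty)$, and as $x\to+\infty$,*
$$w_j=\tfrac12\omega x+O(1),\qquad u_j=\tfrac14\omega^2x^2+O(x).$$

Now let $N\geq3$ be odd. Let $\mathcal R$ be the set of chains defined on all of $\mathbb R$. We identify it, through $g(0)$, with a subset of $V=\{g\in\mathbb R^N:\sum g_j=0\}$. Put
$$\Pi=\{t\in[-1,1]^N:\ t_1+\dots+t_N=0\},$$
and extend $t_j$ periodically in $j$.

**Theorem B (classification).** *There is a homeomorphism $t:\mathcal R\to\Pi$ with the following properties.*

1. *$t_j=\pm1$ if and only if $\pm g_j>0$ on $\mathbb R$.*
2. *Each $L_i$ is essentially self-adjoint on $C_0^\infty(\mathbb R)$. Its spectrum is simple and discrete, and equals*
$$\{\alpha_{k+1}+\dots+\alpha_{i-1}:\ k<i,\ |t_k|<1\},$$
*where the empty sum is $0$. So there is one progression of step $\alpha$ for each residue $k$ with $|t_k|<1$.*
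3. *Put $\varepsilon_j^\pm=-1$ if $t_j=\mp1$, and $\varepsilon_j^\pm=1$ otherwise. Then $d_\pm=\sum_{j=1}^N\varepsilon_j^\pm\ge1$, and*
$$\int_0^xw_j=\frac{\varepsilon_j^\pm\alpha x^2}{4d_\pm}+O(\log|x|),\qquad x\to\pm\infty .$$
4. *The asymptotics $u_j=\omega^2x^2/4+O(|x|)$ hold at both ends if and only if $t$ is interior to $\Pi$. For almost every such chain, the remainders are not all $o(|x|)$.*

In particular, every nonsingular chain with all $N$ progressions has the Veselov–Shabat asymptotics. In the interior of $\Pi$, the numbers $(1+t_k)/(1-t_k)$ are the norming constants of the progressions, up to a common factor. So Theorem B solves the inverse spectral problem in this class. For $N=3$, the pole-free solutions form a hexagon. For $N=2n+1$, exactly $N!/(n!)^2$ nonsingular chains have a single progression. A comparable picture is known for the global solutions of the tt\*-Toda equations [GIL].

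For $q$-chains, let $\omega$ again be the mean of the $\alpha_j$, and put $q=e^{-\omega h^2/4}$ and $x=nh$. We say that $q$-chains *converge* to a chain $w$ on an open set if, as $h\to0$,
$$ha_j\to-1,\qquad hb_j\to1,\qquad a_j+b_j\to w_j$$
locally uniformly, together with all difference quotients. Since $\mathsf A_j=hb_j\frac{T-1}{h}+(a_j+b_j)$, this implies $\mathsf L_jf\to L_jf$ locally uniformly for every $f\in C^2$.

**Theorem C (continuum limit).** *Let $r$ be even and let $\alpha_j=\alpha_{j+r}>0$.*

(a) *There is exactly one chain of period $r$ on $(0,\infty)$ with all $g_j\geq0$. There are solutions of (2) by bounded operators that converge on $\mathbb R\setminus\{0\}$ to its odd extension.*

(b) *Let $r=2N$ with $N$ odd and $\alpha_{j+N}=\alpha_j$. Then every chain of period $N$ on $\mathbb R$ is the limit on $\mathbb R\setminus\{0\}$ of solutions of (2) by bounded operators. Their Darboux eigenfunctions, suitably normalized, converge locally uniformly on all of $\mathbb R$.*

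The Darboux eigenfunctions are those obtained from $\ker \mathsf A_j$ by applying $\mathsf A_{j+1}^*,\mathsf A_{j+2}^*,\dots$ in turn. The origin must be excluded in (a), because already for $r=2$ the limit generally has a $1/x^2$ singularity [DS].

## 2. Preliminaries

Let $s_0=0$ and $s_{k+1}=s_k+\alpha_k$. Let $\varphi_j$ be a primitive of $w_j$, with $\varphi_j(0)=0$ for chains on $\mathbb R$. The reflection $w_j(x)\mapsto-w_j(-x)$ preserves (1).

At a zero of $g_j$ we have $g_j'=\alpha_j>0$. Hence $g_j$ has at most one zero, where it passes from negative to positive.

A *Darboux sequence* with parameter $\lambda$ is a sequence of functions satisfying
$$y_{k+1}=A_k^*y_k,\qquad A_ky_{k+1}=(\lambda+s_{k+1})y_k .$$
Then $L_ky_k=(\lambda+s_k)y_k$. Since $A_k^*+A_{k-1}=g_k$, we also have
$$y_{k+1}=g_ky_k-(\lambda+s_k)y_{k-1}. \tag{3}$$

**Lemma 1.** *Let $A=\partial+w$, and let $f$ be a real solution of $AA^*f=Ef$. If $f$ is square integrable near $+\infty$ (or $-\infty$), so is $A^*f$. The same holds with $A$ and $A^*$ interchanged.*

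*Proof.* We have
$$(fA^*f)'=Ef^2-(A^*f)^2. \tag{4}$$
For a cutoff function $\rho$, this gives $\|\rho A^*f\|^2\le |E|\,\|\rho f\|^2+2\|\rho'f\|\,\|\rho A^*f\|$. Exhaust the half-line by cutoffs with $\rho$ and $\rho'$ uniformly bounded. For the last claim, replace $w$ by $-w$. ∎

For every $N$,
$$w_j=(-1)^jw_0+\sum_{i=1}^j(-1)^{j-i}g_i. \tag{5}$$
For odd $N$, this and $w_N=w_0$ determine $w$ linearly from $g$.

For even $N$, define, with indices in $\{1,\dots,N\}$,
$$B(g)=\sum_{i\text{ odd},\ j\text{ even}}\operatorname{sgn}(j-i)\,g_ig_j,\qquad \theta=\frac1\alpha\sum_j(-1)^j\alpha_j\in(-1,1).$$
Put $\sigma_j=w_0+\dots+w_{j-1}$. Then $B(g)=\sum_{j\text{ even}}(\sigma_{j+1}-\sigma_{j-1})(2\sigma_j-\sigma_N)$. Substituting $2\sigma_j=\sigma_{j+1}+\sigma_{j-1}-w_j+w_{j-1}$ and telescoping gives
$$B(g)=w_0\sum_j g_j-\sum_j(-1)^jw_j^2 .$$
The identity $\sum(-1)^jg_j=0$ is preserved by (1) exactly when $\sum(-1)^jw_j^2=\alpha\theta/2$. This condition reads
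$$w_0=\frac{B(g)}{\alpha x}+\frac{\theta}{2x}. \tag{6}$$
So for even $N$ and $x\neq0$, chains are the solutions of the smooth system (1), (5), (6) subject to $\sum_{\rm even}g_j=\sum_{\rm odd}g_j=\alpha x/2$.

## 3. Proof of Theorem A

The case $N=1$ is trivial, so let $N\ge2$. The $g_j$ remain positive and have sum $\alpha x$. Hence the chain extends to $[x_0,\infty)$.

**Step 1: $g_{k-1}g_k\to\infty$.** By (1),
$$(e^{-2\varphi_j}/g_j)'=-e^{-2\varphi_j}(1+\alpha_j/g_j^2).$$
So each $e^{-\varphi_j}$ is square integrable near $+\infty$.

Fix $i$, put $\lambda=-s_{i+1}$, and start a Darboux sequence at $y_{i+1}=e^{-\varphi_i}$. By Lemma 1, every $y_k$ with $k>i$ is square integrable near $+\infty$.

We claim that each $y_k$ is eventually positive. Suppose this holds for $y_k$. Then
$$(e^{\varphi_k}y_{k+1})'=(\lambda+s_{k+1})e^{\varphi_k}y_k>0$$
for large $x$, so $y_{k+1}$ eventually has a strict constant sign. If that sign were negative, we would have $(e^{-\varphi_k}y_k)'=-e^{-\varphi_k}y_{k+1}>0$. This is impossible, because $e^{-\varphi_k}y_k$ is eventually positive and integrable. The claim follows.

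For $k\ge i+3$ and large $x$, (3) now gives $y_k<g_{k-1}y_{k-1}$ and $g_ky_k>(\lambda+s_k)y_{k-1}$. Hence $g_{k-1}g_k>s_k-s_{i+1}$ for large $x$. Let $i\to-\infty$.

**Step 2: a monotonicity formula.** Choose $C$ so that the periodic sequence $\beta_k=s_k-k\omega+C$ is positive. Put
$$T_k=\begin{pmatrix}g_k&-\beta_k\\1&0\end{pmatrix},\qquad U_k=\begin{pmatrix}-w_{k-1}&\beta_k\\-1&w_{k-1}\end{pmatrix}.$$
Since $\alpha_k-\beta_{k+1}+\beta_k=\omega$, equation (1) gives
$$T_k'=U_{k+1}T_k-T_kU_k+\omega\,\frac{\partial T_k}{\partial g_k}.$$
Therefore $Z=\operatorname{tr}(T_N\cdots T_1)$ satisfies $Z'=\omega\sum_k\partial Z/\partial g_k$. (For $\alpha=0$, this trace is the generating function of first integrals in [VS].)

The trace $Z$ is a sum over matchings of the $N$-cycle. A matched edge $\{k-1,k\}$ has weight $-\beta_k$, and an unmatched vertex $k$ has weight $g_k$. So $Z=\det J$, where $J$ is a Hermitian matrix with diagonal $g_1,\dots,g_N$ and constant off-diagonal entries, chosen as follows.

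- For $N\ge3$, take $J$ cyclic tridiagonal with $|J_{k-1,k}|^2=\beta_k$ and with $\prod_k J_{k-1,k}$ purely imaginary.
- For $N=2$, take $|J_{12}|^2=\beta_1+\beta_2$.

By Step 1, $\operatorname{diag}(g)^{-1/2}J\operatorname{diag}(g)^{-1/2}\to I$. So $J$ is positive definite for large $x$, and
$$(\log\det J)'=\omega\operatorname{tr}J^{-1},\qquad \operatorname{tr}J=N\omega x. \tag{7}$$

**Step 3: the rate.** Let $\mu_1,\dots,\mu_N>0$ be the eigenvalues of $J/(\omega x)$. Their sum is $N$. Put
$$\Phi=-\sum\log\mu_i=\sum(\mu_i-1-\log\mu_i)\ge0 .$$
By (7),
$$x\Phi'=-\sum(\mu_i^{-1}-1)=-\sum\frac{(\mu_i-1)^2}{\mu_i}.$$
The first expression is at most $-\Phi$. Hence $\Phi=O(1/x)$ and $\mu_i=1+O(x^{-1/2})$. The second expression now gives $x\Phi'\le-(2-Cx^{-1/2})\Phi$, so $\Phi=O(x^{-2})$. Thus $J-\omega xI$ is bounded, and $g_j=\omega x+O(1)$.

By (5), together with (6) when $N$ is even, $w_j=\omega x/2+O(1)$. Then (1) gives $g_j'=O(x)$, and the same formulas give $w_j'=O(x)$. Finally, $u_{j+1}=w_j^2-w_j'=\omega^2x^2/4+O(x)$. ∎

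## 4. Connection data

In Sections 4 and 5, $N$ is odd. In this section $g\in V$ is arbitrary, and $w_k,u_k$ denote the values at $x=0$ of the corresponding local chain. In particular $\sum_{k=1}^Nw_k=0$.

We treat (3) as a difference equation in the manner of Birkhoff, and prove uniqueness by a Liouville argument of Borg–Marchenko type.

Put $\zeta_k=-\lambda-k\omega$ and $c_k=\frac12(u_k-w_k^2-s_k+k\omega)$. The sequence $c_k$ is periodic. Its mean $\bar c$ does not depend on $g$, because $u_k-w_k^2$ has mean $-\omega/2$. Define
$$H(\zeta)=\frac{(2\omega)^{-\zeta/(2\omega)}}{\Gamma\big(\frac34+\frac{\bar c}{\omega}+\frac{\zeta}{2\omega}\big)}.$$

**Lemma 2.** *Equation (3) has unique solutions $Y_k^\pm(\lambda)$, $k\in\mathbb Z$, such that*
$$Y_k^\pm(\lambda)=(\pm1)^kH(\zeta_k)\big(1+O(|\zeta_k|^{-1/2})\big) \tag{8}$$
*uniformly as $\zeta_k\to\infty$ in $|\arg\zeta_k|\le5\pi/6$. They are entire of order at most $1$ in $\lambda$, real for real $\lambda$, and continuous in $g$. They satisfy $Y^\pm_{k+N}(\lambda)=\pm Y_k^\pm(\lambda+\alpha)$.*

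*Proof.* Let $K_k=(u_k-\lambda-s_k)^{1/2}$, and write
$$y_k=v_k^++v_k^-,\qquad y_{k+1}-w_ky_k=K_k(v_k^+-v_k^-).$$
Equation (3) is equivalent to
$$y_{k+2}-w_{k+1}y_{k+1}=\tfrac12(K_k^2+K_{k+1}^2)y_k+w_k(y_{k+1}-w_ky_k).$$
Since $K_{k+1}-K_k=O(|\zeta_k|^{-1/2})$, this becomes
$$v_{k+1}=\big[\operatorname{diag}\big(K_k+w_k,\,-(K_k-w_k)\big)+O(|\zeta_k|^{-1})\big]v_k .$$
Taylor's and Stirling's formulas give
$$\log(K_k\pm w_k)=\tfrac12\log\zeta_k\pm w_k\zeta_k^{-1/2}+c_k\zeta_k^{-1}+O(|\zeta_k|^{-3/2}),$$
$$\log\big(H(\zeta_{k+1})/H(\zeta_k)\big)=\tfrac12\log\zeta_k+\bar c\,\zeta_k^{-1}+O(|\zeta_k|^{-2}).$$
So the variables $(\pm1)^kv_k^\pm/H(\zeta_k)$ have transition matrices $e^{D_k}+O(|\zeta_k|^{-3/2})$. Here $D_k$ is diagonal, with entries $\pm w_k\zeta_k^{-1/2}+(c_k-\bar c)\zeta_k^{-1}$.

In the sector, $|\zeta_i|\asymp|\zeta_k|+k-i$ for $i\le k$. The periodic coefficients in $D_i$ have mean zero, so summation by parts gives $\sum_{i<k}D_i=O(|\zeta_k|^{-1/2})$. After we factor out $\exp\sum_{i<k}D_i$, the transition matrices are $I+O(|\zeta_i|^{-3/2})$. Their product over $i<k$ converges to $I+O(|\zeta_k|^{-1/2})$, locally uniformly in $g$. This gives solutions satisfying (8).

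These two solutions form a basis, so their asymptotics as $k\to-\infty$ determine them. This proves uniqueness, reality and the shift identity. Forward recursion makes them entire. Starting from $k\approx-C|\lambda|$, where $H(\zeta_k)$ is bounded, it gives the bound $\exp O(|\lambda|\log|\lambda|)$. ∎

Let $\mathbf Y_k=(Y_k^+,Y_k^-)$ and $W_k=\det(\mathbf Y_{k+1},\mathbf Y_k)$. Then
$$W_k=(\lambda+s_k)W_{k-1},\qquad W_k\sim2(-1)^k\zeta_k^{1/2}H(\zeta_k)^2 .$$
So the zeros of $W_k$ are simple, and they are the points $-s_{j+1}$ with $j<k$. Define the *connection data*
$$\xi_j=Y_{j+1}^+(-s_{j+1}),\qquad \eta_j=(-1)^{j+1}Y^-_{j+1}(-s_{j+1}).$$
They are $N$-periodic in $j$. Also $(\xi_j,\eta_j)\neq(0,0)$, because $W_j(-s_{j+1})\ne0$. By (3),
$$\mathbf Y_k(-s_{j+1})\in\mathbb R\cdot\big(\xi_j,(-1)^{j+1}\eta_j\big)\qquad\text{for all }k>j. \tag{9}$$

**Lemma 3.** (i) *Fewer than $N/2$ of $\xi_1,\dots,\xi_N$ vanish, and likewise for the $\eta_j$.*

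(ii) *Let $g,\tilde g\in V$. If there is $\kappa>0$ such that $(\xi_j:\eta_j)=(\kappa\tilde\xi_j:\tilde\eta_j)$ for all $j$, then $g=\tilde g$.*

*Proof.* We use the following consequence of the Phragmén–Lindelöf theorem. If an entire function is a quotient of entire functions of order at most $1$, and is polynomially bounded on the four rays $\arg\lambda=\pm\pi/4,\pm3\pi/4$, then it is a polynomial.

(i) Index the residues by $j\in\{-N,\dots,-1\}$, and let $\Gamma_j=\Gamma(-(\lambda+s_{j+1})/\alpha)$. The poles of the $\Gamma_j$ partition the zeros of $W_0$. If $\xi_j=0$, then $Y_0^+$ vanishes at all poles of $\Gamma_j$, by (9).

Suppose that more than half of the $\xi_j$ vanish. Assign injectively to each $j$ with $\xi_j\ne0$ an index $j'$ with $\xi_{j'}=0$. The function
$$\frac{(Y_0^+)^2}{W_0}\prod_{\xi_j\ne0}\frac{\Gamma_{j'}}{\Gamma_j}$$
is entire, not identically zero, and polynomially bounded on the rays. So it is a nonzero polynomial. But an unused index with $\xi_j=0$ gives it infinitely many zeros, a contradiction. The proof for $\eta$ is the same.

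(ii) By (9), the function $(Y_k^+\tilde Y_k^--\kappa Y_k^-\tilde Y_k^+)/W_k$ is entire. It tends to $0$ on the rays, so it vanishes. Then (8) forces $\kappa=1$, and so $\det(\mathbf Y_k,\tilde{\mathbf Y}_k)=0$.

Likewise $\det(\mathbf Y_{k+1},\tilde{\mathbf Y}_k)/W_k$ is entire and tends to $1$ on the rays, so it equals $1$. These two identities give $\tilde{\mathbf Y}_k=\mathbf Y_k$ for all $k$. By (3), $\tilde g=g$. ∎

Let $\mathcal P=\{g\in V:\xi_j\eta_j\ge0\text{ for all }j\}$. On $\mathcal P$ define
$$t_j=\frac{\kappa|\xi_j|-|\eta_j|}{\kappa|\xi_j|+|\eta_j|},$$
where $\kappa>0$ is chosen so that $\sum t_j=0$. By Lemma 3(i), this sum increases strictly from a negative value to a positive value as $\kappa$ runs over $(0,\infty)$. So $\kappa$ is unique and continuous in $g$. By Lemma 3(ii), **the map $t:\mathcal P\to\Pi$ is continuous and injective.**

## 5. Proof of Theorem B

Consider a chain on $\mathbb R$. Suppose $f,\tilde f$ are real solutions of $L_kf=Ef$ that are square integrable on the same half-line. Their Wronskian $fA_k^*\tilde f-\tilde fA_k^*f$ is constant, and it is integrable by Lemma 1. So it vanishes.

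Thus $L_k$ is in the limit point case at both ends, and it is essentially self-adjoint. Since $L_k\ge0$, for each $E<0$ there is a Weyl solution in $L^2(\mathbb R_\pm)$, unique up to a factor.

**Lemma 4.** *For real $\lambda$, there are Darboux sequences $y_k^\pm(\cdot,\lambda)\in L^2(\mathbb R_\pm)$, $k\in\mathbb Z$, with $y_k^\pm(0,\lambda)=Y_k^\pm(\lambda)$. If $\lambda+s_k<0$, then $(\pm1)^ky_k^\pm>0$ on $\mathbb R$. In particular $\xi_j,\eta_j\ge0$, so $\mathcal R\subset\mathcal P$.*

*Proof.* Let $E=\lambda+s_{k+1}<0$. By Lemma 1, $A_k^*$ maps the line of Weyl solutions of $L_k$ at energy $\lambda+s_k$ isomorphically onto that of $L_{k+1}$ at energy $E$. This gives nontrivial Darboux sequences in $L^2(\mathbb R_\pm)$ for very negative $k$. Continue them forward to all $k$.

For $E<0$, (4) shows that $y_k^\pm y_{k+1}^\pm$ is strictly decreasing. It is integrable on $\mathbb R_\pm$, so it has sign $\pm$ everywhere. The ratio $F=y^\pm_{k+1}/y_k^\pm$ satisfies
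$$F'=E-2w_kF+F^2. \tag{10}$$
As $k\to-\infty$, we must have $F(0)/\sqrt{|E|}\to\pm1$. Otherwise (10) would force $F$ to reach $0$ or $\infty$ at a point of $\mathbb R_\pm$ within distance $O(|E|^{-1/2})$ of the origin.

The sequence $y_k^\pm(0)$ is a linear combination of $Y_k^+$ and $Y_k^-$. By (8), this limit of ratios forces it to be a multiple of $Y_k^\pm$. Normalize the multiple to be $1$. The signs follow because $H(\zeta)>0$ for large $\zeta>0$. ∎

**Lemma 5.** *The following are equivalent:* (i) $\xi_j=0$; (ii) $g_j<0$ *on* $\mathbb R$; (iii) $e^{\varphi_j}\in L^2(\mathbb R_+)$; (iv) $e^{-\varphi_j}\notin L^2(\mathbb R_+)$. *The same holds with $\eta_j=0$, $g_j>0$ and $\mathbb R_-$.*

*Proof.* Take $\lambda=-s_{j+1}$. Then $A_jy^+_{j+1}=0$, so $y_{j+1}^+=\xi_je^{-\varphi_j}$. This gives (iv)⇒(i).

If $\xi_j=0$, then (3) reads $0=g_jy_j^++\alpha_jy_{j-1}^+$. Both functions $y^+$ here are positive, so (ii) holds.

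Assume (ii). The identity $(g_je^{\varphi_j-\varphi_{j-1}})'=\alpha_je^{\varphi_j-\varphi_{j-1}}$ shows that $e^{\varphi_j-\varphi_{j-1}}$ is integrable on $\mathbb R_+$. Also $\varphi_j\le-\varphi_{j-1}$ there. This gives (iii).

Finally, (iii)⇒(iv) by the Cauchy–Schwarz inequality. The proof on $\mathbb R_-$ is the same. ∎

**Lemma 6.** *There is a constant $C$ such that $|g(x)|\le C(1+|x|)$ for all chains in $\mathcal R$ and all $x$. Consequently $\mathcal R$ is compact.*

*Proof.* Fix $x$, and let $j-i$ be positive and odd, with $\lambda+s_j<0$. Consider the solution of (3) with $y_i=0$ and $y_{i+1}=1$. By Lemma 4,
$$y_j=\frac{y_j^+/y_i^+-y_j^-/y_i^-}{y_{i+1}^+/y_i^+-y_{i+1}^-/y_i^-}>0. \tag{11}$$

Suppose the bound fails. Then along some sequence of chains and points, $R=|g(x)|$ satisfies $R/(1+|x|)\to\infty$, and $g(x)/R\to e$ with $e\in V\setminus\{0\}$. Take $\lambda=-\beta R^2$ in (11), rescale, and pass to the limit. Writing $M(a)=\begin{pmatrix}a&\beta\\1&0\end{pmatrix}$, we obtain:

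> (P) For every $\beta>0$, every product of an even number of consecutive matrices $M(e_k)$ has a nonnegative upper left entry.

We show by induction on the odd period $N$ that (P) and $\sum e_k=0$ imply $e=0$. The case $N=1$ is clear.

Let $N\ge3$. Products of two matrices give $e_ke_{k+1}\ge0$. Since the sum is zero, some $e_k$ vanishes. Now
$$M(a)M(0)M(b)=\beta M(a+b).$$
So replacing the block $(e_{k-1},0,e_{k+1})$ by $e_{k-1}+e_{k+1}$ in every period gives a sequence of period $N-2$ that has sum zero and satisfies (P). By induction it vanishes.

Hence $e=(a,0,-a,0,\dots,0)$ up to rotation. Since $M(0)^2=\beta I$, the consecutive block $(-a,0,\dots,0,a)$ with $N-3$ zeros gives $\beta-a^2\ge0$ for all $\beta>0$. So $a=0$, a contradiction.

Thus $\mathcal R$ is bounded. It is closed because the bound passes to limits and prevents blow-up. ∎

**The homeomorphism and part 1.** Part 1 is Lemma 5. It shows that $\mathcal R^\circ=\mathcal R\cap t^{-1}(\operatorname{int}\Pi)$ consists of the chains in which every $g_j$ changes sign.

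By Theorem A and reflection, an initial value lies in $\mathcal R^\circ$ exactly when its solution exists on some interval $[-X,X]$ and satisfies $\pm g_j(\pm X)>0$ for all $j$. So $\mathcal R^\circ$ is open in $V$ and contains $0$.

By invariance of domain, $t(\mathcal R^\circ)$ is open in $\operatorname{int}\Pi$. It equals $t(\mathcal R)\cap\operatorname{int}\Pi$, so it is also closed there by Lemma 6. Hence $t(\mathcal R^\circ)=\operatorname{int}\Pi$, and compactness gives $t(\mathcal R)=\Pi$. Thus $t:\mathcal R\to\Pi$ is a homeomorphism.

Since $t$ is injective on all of $\mathcal P$, we also get $\mathcal R=\mathcal P$. In other words, **a solution has no real singularity if and only if $\xi_j\eta_j\ge0$ for all $j$.**

**Part 2.** By relabelling, take $i=0$. On the negative axis, the Weyl functions $(y_0^\pm)'(0)/y_0^\pm(0)$ equal $w_0(0)-Y_1^\pm/Y_0^\pm$. So they are meromorphic in $\mathbb C$. The two half-line Dirichlet operators, and hence $L_0$, therefore have discrete spectrum. The eigenvalues are simple by the limit point property.

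If $W_0(\lambda)\ne0$, then $y_0^+$ and $y_0^-$ are independent, so $\lambda$ is not an eigenvalue.

Let $\lambda=-s_{k+1}$ with $k<0$. By Lemma 1, the map $A_{-1}^*\cdots A_{k+1}^*$ identifies the $L^2$ kernel of $L_{k+1}=A_k^*A_k$ with that of $L_0-\lambda$. If $f$ lies in the first kernel, then $fA_kf$ is integrable on $\mathbb R$ and has derivative $(A_kf)^2$. So $A_kf=0$. Hence $\lambda$ is an eigenvalue exactly when $e^{-\varphi_k}\in L^2(\mathbb R)$, that is, when $|t_k|<1$.

In this case $y_0^+=(-1)^{k+1}(\xi_k/\eta_k)y_0^-$ by (9). This identifies $\xi_k/\eta_k$ as a norming constant.

**Part 3.** Lemma 3(i) gives $d_\pm\geq1$. By reflection it suffices to treat $x\to+\infty$. For positive functions, write $f\approx\tilde f$ if $\log(f/\tilde f)=O(\log x)$. Let $\psi_k(E)$ be a positive Weyl solution of $L_k$ at $+\infty$, for $E<0$.

By Lemma 6, $w_k=O(x)$. So a positive global solution of (10) with $E\le0$ satisfies $F\le Cx$ for large $x$, since otherwise it would blow up. If $E<0$, it also satisfies $F\ge1/(Cx)$, since otherwise it would reach zero. Hence $\psi_{k+1}(E)\approx\psi_k(E-\alpha_k)$, and so $\psi_k(E)\approx\psi_k(E-\alpha)$.

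For $E<E'$, the Wronskian identity shows that $\psi_k(E')/\psi_k(E)$ increases in $x$. Therefore all the $\psi_k(E)$ are equivalent to a single function $\psi$.

If $\varepsilon_j^+=-1$, then $e^{\varphi_j}$ is a multiple of $\psi_j(-\alpha_j)$. If $\varepsilon_j^+=1$, then $e^{-\varphi_j}\le Cx\,\psi_j(-\alpha_j)$ by the bound on $F$ at $E=0$. In that case $e^{-\varphi_j}/\psi_{j+1}(-1)$ also increases. So in both cases
$$\varphi_j=-\varepsilon_j^+\log\psi+O(\log x).$$
Summing over $j$ and using $\sum\varphi_j=\alpha x^2/4$ proves part 3.

**Part 4.** At interior points, apply Theorem A at both ends. Conversely, suppose $u_0\sim\omega^2x^2/4$ at both ends. Comparison with harmonic oscillators shows that the number of eigenvalues below $E$ is asymptotic to $E/\omega=NE/\alpha$. By part 2, all $|t_k|<1$.

Finally, suppose all the remainders are $o(x)$. Then $u_j+u_{j+1}=2w_j^2-\alpha_j$ gives $g_j-\omega x\to0$ for all $j$. The vector field (1) is divergence-free, so its flow preserves volume between the hyperplanes $\sum g_j=\alpha x$. If this convergence held on a set of positive measure, Egorov's theorem would make it uniform on a subset of positive measure. That contradicts preservation of volume. ∎

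## 6. Proof of Theorem C

In this section, (5), (6), $B$ and $\theta$ refer to the period $r$. Put $c=r\omega/4$, so that $q^r=e^{-ch^2}$, and put $x_m=mh/2$. Congruences are modulo $2$, and sums over $j$ run from $1$ to $r$.

Define $\ell_j(p)=\frac12p_j+\sum_{1\le i<j}(-1)^{j-i}p_i$. The chain equations become
$$g_j'=\alpha_j-2g_j\big(\ell_j(g)+(-1)^jw_0\big),\qquad 4cx\,w_0=B(g)+2c\theta. \tag{12}$$

### 6.1. The q-chain as a recursion

Write
$$a_j(n)=-\sqrt{X_j(2n-j-1)},\qquad b_j(n)=\sqrt{X_j(2n-j)},$$
with $X_{j+r}(m)=X_j(m)>0$. This ensures the periodicity in (2). We call $X(m)$ *column $m$*, and define on it
$$G_j=(-1)^{j-m}(X_j-qX_{j-1}),\qquad p_j=\frac{(-1)^{j-m}}h\log\frac{X_j}{qX_{j-1}},\qquad \chi_m=h^2X_0 .$$
Thus
$$G_j=2\sqrt{qX_jX_{j-1}}\,\sinh(hp_j/2). \tag{13}$$
The diagonal and off-diagonal parts of (2) are, respectively,
$$G_j(m)=G_j(m-1)+\alpha_j\quad(j\equiv m),\qquad p_j(m)=p_j(m-1)\quad(j\not\equiv m). \tag{14}$$
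They are invariant under $X(m)\mapsto X(-1-m)$, which corresponds to the reflection of chains.

We impose $\sum_{j\rm\ odd}p_j(-1)=0$. By definition $\sum_j(-1)^{j-m}p_j(m)=ch$, so (14) gives
$$\sum_{j\equiv m}p_j(m)=ch(m+1),\qquad\sum_{j\not\equiv m}p_j(m)=chm. \tag{15}$$

Let $G,p$ belong to column $m-1$. Then (14) is the following cyclic linear system for $\hat X=X(m)$:
$$\hat X_j=q\hat X_{j-1}+G_j+\alpha_j\quad(j\equiv m),\qquad \hat X_j=qe^{-hp_j}\hat X_{j-1}\quad(j\not\equiv m). \tag{16}$$
For $m\ge0$, the product of its multipliers is $q^{r(m+1)}<1$, so it has a unique solution. If all $G_j\ge0$, that solution is positive and again has all $G_j\ge0$. Thus **a positive column with $G\ge0$ continues for all larger $m$.**

The continuation is bounded. Put $S_m=\sum_{j\equiv m}G_j(m)$ and $\bar S_m=\sum_{j\not\equiv m}G_j(m)$. Then
$$S_m=\bar S_{m-1}+2c(1+(-1)^m\theta),\qquad S_m-\bar S_m=(1-q)\sum_jX_j(m). \tag{17}$$
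Since $S_m\le\sum_j X_j(m)$, we get $0\le\bar S_m\le qS_m$. So $S_m$ and $X(m)$ are bounded.

The kernel of $\mathsf A_j$ is also square summable at this end. Indeed, let $\mathsf A_j\psi=0$, and put $Q(n)=\psi(n)^2/(e^{hp_j(2n-j-1)}-1)$ for large $n$. Then (14) gives $0\le Q(n+1)\le Q(n)-\psi(n+1)^2$.

### 6.2. One step

**Lemma 7.** *Fix $K$, and let $0\le m\le K/h$ with $h$ small. Suppose column $m-1$ satisfies (15) and has data $|p|\le K$ and $K^{-1}\le\chi\le K$. Then $\hat\chi=h^2\hat X_0$ satisfies*
$$c\big[(m+1)\hat\chi-(m-1)\chi\big]=2c+(-1)^m\big(2c\theta+\chi B(p)\big)+O(h). \tag{18}$$
*If also $\hat\chi\ge K^{-1}$, then column $m$ is positive, $\hat p=p(m)$ is bounded, and for $j\equiv m$,*
$$\hat\chi\hat p_je^{h\ell_j(\hat p)}=\chi p_je^{-h\ell_j(p)}+h\alpha_j+O(h^2). \tag{19}$$
*If moreover $x_m\ge K^{-1}$, the step acts on $z=(x,p,\chi)$ as $z\mapsto z+h\Psi(z,h)$. Here $\Psi$ is smooth up to $h=0$ and depends only on the parity of $m$.*

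*Proof.* Let $P_j=\sum_{1\le i\le j,\ i\not\equiv m}p_i$. Sum the differences in $j$ of $q^{-j}e^{hP_j}\hat X_j$, and of $q^{-j}e^{-hP_j}X_j$, and add the results. Using (15), we get the exact identity
$$\frac{e^{ch^2(m+1)}-1}{h^2}\,\hat\chi-\frac{1-e^{-ch^2(m-1)}}{h^2}\,\chi=\sum_{j\equiv m}q^{-j}\big(2G_j\sinh hP_j+\alpha_je^{hP_j}\big). \tag{20}$$
By (13), $hG_j=\chi p_j+O(h)$. By (15),
$$2\sum_{j\equiv m}p_jP_j=(chm)^2+(-1)^mB(p)+O(h).$$
So the right side of (20) equals $\chi(chm)^2$ plus the right side of (18). In particular it is bounded.

The first coefficient on the left of (20) is at least $c(m+1)$, and it differs from the second by $O(1)$. Hence $\hat\chi-\chi=O(1/(m+1))$. Expanding the exponentials shows that the left side equals
$$c[(m+1)\hat\chi-(m-1)\chi]+\chi(chm)^2+O(h).$$
This proves (18).

By (16), $h^2\hat X_j=\hat\chi+O(h)$. This gives positivity and the bound on $\hat p$. For $j\equiv m$, the quantity $h^2\sqrt{qX_jX_{j-1}}$ equals $\chi e^{-h\ell_j(p)}+O(h^2)$ in the old column and $\hat\chi e^{h\ell_j(\hat p)}+O(h^2)$ in the new one. So (13) and (14) give (19).

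Finally, multiply (20) by $h$ and put $m=2x/h$. The two coefficients become smooth functions of $(x,h)$, both equal to $2cx$ at $h=0$. The right side becomes $h$ times a smooth function of $(z,h)$. Together with (16), this proves the last claim. ∎

**Lemma 8.** *Suppose that $\chi_m\to1$ and $p(m)-g(x_m)\to0$ locally uniformly for $x_m>0$, with $g$ continuous. Then $g$ is a chain, and the $q$-chains converge to it on $(0,\infty)$.*

*Proof.* By (15), the even and odd sums of $g$ both equal $2cx$. Define $w$ by (5) and (6). Equation (18) gives
$$\chi_m-\chi_{m-1}=2(-1)^mh\,w_0(x_m)+o(h).$$
Insert this in (19). Each $p_j$ is updated once in two steps, while $x$ advances by $h$. Summing the increments gives the integral form of (12).

For $j\equiv m$, (5) gives $h^2(X_j(m)-X_j(m-1))=2hw_j+o(h)$. Hence $a_j+b_j\to w_j$. Clearly $ha_j\to-1$ and $hb_j\to1$.

By Lemma 7, these three quantities are smooth functions of $(z,h)$. The two-step difference quotient of any such function is again such a function. So all difference quotients converge. ∎

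### 6.3. Proof of (a)

*Uniqueness.* A chain with $g\ge0$ on $(0,\infty)$ satisfies $|g|\le Cx$. By (12),
$$\big(x^{(-1)^j\theta}g_j\big)'=x^{(-1)^j\theta}\big(\alpha_j+R_j(g,x)\big),$$
where $R_j=-2g_j\big(\ell_j(g)+(-1)^jB(g)/(4cx)\big)$. On $|g|\le Cx$, the function $R_j$ has Lipschitz constant $O(x)$ in $g$.

Since $|\theta|<1$, we may integrate from $0$ with no boundary term. For two such chains, $D=\sup_{0<x\le x_*}|g-\tilde g|/x$ then satisfies $D\le Cx_*^2D$. So the chains agree near $0$, and hence on $(0,\infty)$.

*Construction.* Let $X(-1)=X(0)$ be the positive solution of
$$X_j-qX_{j-1}=\alpha_j/2\quad(j\text{ even}),\qquad X_j=qX_{j-1}\quad(j\text{ odd}).$$
Then (14) holds at $m=0$, and $G(0)\ge0$. By §6.1 and reflection, we obtain a $q$-chain of bounded operators with $p(m)\ge0$ for all $m\ge0$.

*Convergence.* Let $0\le m\le K/h$. Positivity and (15) bound $p(m)$, so $X_j=X_0(1+O(h))$. By (13), (15) and (17),
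$$S_m=c(m+1)\chi_m(1+O(h)),\qquad S_m-\bar S_m=c\chi_m(1+O(h)).$$
Also $S_m=O(m+1)$ by (17). Therefore, for $m\ge1$,
$$mS_m=(m-1)S_{m-1}+2cm(1+(-1)^m\theta)+O(1).$$
Summation gives $S_m=cm+O(1)$, and so $\chi_m=1+O(1/m)$.

On compact subsets of $x>0$, Lemma 7 now gives $p(m)-p(m-1)=O(h)$. By the Arzelà–Ascoli theorem and Lemma 8, every sequence $h\to0$ has a subsequence along which the $q$-chains converge to a chain with $g\ge0$. So such a chain exists, and uniqueness gives convergence of the whole family. Reflection handles $x<0$. ∎

Suppose $r=2N$ with $N$ odd and $\alpha_{j+N}=\alpha_j$. Then uniqueness identifies this limit with the chain of period $N$ that has $g(0)=0$. For $r=6$, this proves the reduction to period $3$ observed in [DS].

### 6.4. Proof of (b)

First let $g$ be a chain of period $N$ in which every $g_j$ changes sign. Regard it as a chain of period $r$. Since $N$ is odd, $\theta=0$, and so $B(g)=4cx\,w_0$.

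Define column $-1$ by
$$\chi_{-1}=1,\qquad p_j(-1)=g_j(0)\ \ (j\text{ odd}),\qquad p_j(-1)=g_j(0)-ch/N\ \ (j\text{ even}).$$
This agrees with (15).

The difficulty is that the recursion is singular at $x=0$. We overcome it by tracking $B$ separately. Put
$$e_m=\chi_m-1-(-1)^mh\,w_0(x_m),$$
$$D_m=h+\max_{-1\le k\le m}|p(k)-g(x_k)|,\qquad E_m=h+\max_{-1\le k\le m}|B(p(k))-B(g(x_k))|.$$
Fix $K$. We claim that for small $h$ and $m\le K/h$, the columns are positive and
$$D_m+|e_m|=O(h\log h^{-1}),\qquad \chi_m-\chi_{m-1}=O(h). \tag{21}$$

We argue by induction. Assume that $D_k\le h^{2/3}$ and $|e_k|\le\frac12$ for all $k<m$. Then $E_k\le CD_k$ for these $k$. All constants below are independent of $m$ and $h$.

*The scale $\chi$.* Substituting in (18) and using $B(g)=4cx\,w_0$ gives
$$(m+1)e_m-(m-1)e_{m-1}=O\big(E_{m-1}+(m+1)h|e_{m-1}|\big).$$
For $m=0,1$, this bounds $e_m$ directly. For $m\ge2$, it gives
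$$m(m+1)|e_m|\le(1+Ch)(m-1)m|e_{m-1}|+CmE_{m-1}.$$
Iterating this inequality, and then returning to the previous display, we get
$$|e_m|\le CE_{m-1},\qquad |e_m-e_{m-1}|\le\frac{CE_{m-1}}{m+1}. \tag{22}$$
In particular, column $m$ is positive. Moreover,
$$\frac{\chi_{m-1}}{\chi_m}=1-2(-1)^mh\,w_0(x_m)+\rho_m,\qquad |\rho_m|\le\frac{CE_{m-1}}{m+1}.$$

*The variables $p$.* By (19) and (12), for $j\equiv m$,
$$p_j(m)-p_j(m-1)=\rho_mp_j(m-1)+hg_j'(x_m)+O(hD_{m-1}). \tag{23}$$
The factor $\rho_m$ does not depend on $j$, and $B$ is linear in the variables being updated. Hence
$$B(p(m))-B(p(m-1))=\rho_mB(p(m-1))+h\sum_{j\equiv m}\partial_jB(g(x_m))\,g_j'(x_m)+O(hD_{m-1}). \tag{24}$$
Here $|B(p(m-1))|\le C(m+1)h+E_{m-1}$. Summing (24) and using $E_k\le Ch^{2/3}$ gives
$$E_m\le Ch+C\sum_{k=0}^m\Big(hD_{k-1}+\frac{E_{k-1}^2}{k+1}\Big)\le Ch\big(1+(m+1)D_{m-1}\big). \tag{25}$$
Summing (23) and using (25) gives
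$$D_m\le Ch+C\sum_{k=0}^m\Big(hD_{k-1}+\frac{E_{k-1}}{k+1}\Big)\le Ch\log h^{-1}+Ch\sum_{k=-1}^{m-1}D_k .$$
By Gronwall's inequality, $D_m=O(h\log h^{-1})$. Together with (22), this closes the induction. Then (22) and (25) give (21).

*Global existence and convergence.* Take $K$ so large that all $g_j(K/2)>0$. For small $h$, (21) gives $p(m)>0$ at $m=\lfloor K/h\rfloor$. So the solution continues for all larger $m$, by §6.1.

The estimates above used only (15) and $D_{-1},e_{-1}=O(h)$. By (22) and (23), also $D_0,e_0=O(h)$. So the same argument applies to the reflected solution. We obtain a $q$-chain of bounded operators on $\mathbb Z$, and by Lemma 8 it converges on $\mathbb R\setminus\{0\}$.

For fixed $K$, the constants in (21) are uniform over the compact set $\mathcal R$. To treat a boundary point of $\mathcal R$, use Theorem B to choose interior chains that tend to it sufficiently slowly as $h\to0$. Lemma 8 applies again.

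*Eigenfunctions.* The Darboux eigenvalues converge, because they are generated from $0$ by the maps $\lambda\mapsto q(\lambda+\alpha_j)$. Normalize the kernels of the $\mathsf A_j$ at a point $x>0$. The Darboux eigenfunctions then converge on $(0,\infty)$, with all difference quotients.

By (21), $hb_j\to1$ uniformly near $0$, and $v=a_j+b_j$ stays uniformly bounded there. Suppose $q\mathsf A_j^*\mathsf A_j\psi=\lambda\psi$, and put $f=hb_j\mathsf A_j\psi$. Then
$$\frac{\psi(n+1)-\psi(n)}h=\frac{f(n)}{(hb_j)^2}-\frac{v\,\psi(n)}{hb_j},\qquad \frac{f(n)-f(n-1)}h=\frac{v\,f(n)}{hb_j}-\frac\lambda q\,\psi(n).$$
The coefficients of this system are locally bounded and converge away from $0$. Its transfer matrix across $[-\delta,\delta]$ is therefore $I+O(\delta+h)$. So the convergence of eigenfunctions extends locally uniformly to all of $\mathbb R$. ∎
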